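\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\bas}{\mathsf{bas}}
\newcommand{\sas}{\mathsf{sas}}
\newcommand{\kah}{\mathsf{kah}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\Large\bf Harmonic forms on Sasakian and Vaisman manifolds\\[1mm]
from one commutation relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

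\begin{abstract}
By theorems of Tachibana, Kashiwada and Sato, the harmonic forms
on a compact Sasakian or Vaisman manifold are determined by the
basic harmonic forms of its transversally K\"ahler foliation.
We give a short proof which treats both classes of manifolds, and
all degrees, at once. It is an integration by parts, based on the
fact that the Laplacian of a K\"ahler manifold commutes with the
Lefschetz operator, and it uses no elliptic theory. The Hodge
theorem for basic forms and the description of the cohomology are
then deduced from the ordinary Hodge theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

A Sasakian manifold is a Riemannian manifold with a K\"ahler cone,
and a Vaisman manifold is a complex manifold which is locally a
product of a Sasakian manifold and a line. Each of them carries a
foliation whose local leaf spaces are K\"ahler. When the manifold is
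compact, all its harmonic forms are obtained in an explicit way from
harmonic forms on these leaf spaces. This decomposition is the main
theorem of the paper \cite{OV} by Ornea and Verbitsky
(Theorems 6.6 and 8.2 there). Here we give a simpler proof
(Theorem \ref{sas_harm}, Theorem \ref{vai_harm}), and recover the
accompanying results on cohomology
(Theorem \ref{sas_coh}, Theorem \ref{vai_coh}).

The idea is as follows. A harmonic form on a compact Sasakian manifold
is invariant under the Reeb flow. Hence it is equal to
$a+\eta\wedge b$, where $\eta$ is the contact form and $a,b$ are basic.
The basic Laplacian $\square$ commutes with multiplication by $d\eta$,
and five lines of computation turn this into
\[
\|\square a\|^2+\|\square b\|^2=0 .
\]
What remains is linear algebra. On a Vaisman manifold the same
argument is applied twice, the second time with the closed Lee form
in place of $\eta$.

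\subsection{Earlier proofs of the decomposition}

The Sasakian theorem was found by Tachibana \cite{T}, using tensor
calculus. Fujitani \cite{F} derived it from formulas for the
commutators of the Laplacian with the structure operators; see the
summary in \cite[Section 2]{CDY}. These formulas show first that the
transversal complex structure preserves harmonic forms, and then that
the contraction of a harmonic form of low degree with the Reeb field
would be an eigenform with negative eigenvalue. High degrees are reached
by duality. The work lies in the commutator formulas, which are
specific to Sasakian geometry. Related formulas for the Laplacian
are obtained in \cite{S,HRW}. The Vaisman case goes back to Kashiwada
and Sato \cite{KS,Ka}; see also \cite[Theorem 4.1]{Va}.

The proof in \cite{OV}, reproduced in \cite{OV2}, is cohomological
(compare \cite[Proposition 7.4.13]{BG}). One establishes
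the Hodge and Lefschetz theorems for basic cohomology, which are due to
El Kacimi-Alaoui \cite{EK}, computes the de Rham cohomology from a long
exact sequence, exhibits a space of harmonic forms, and compares
dimensions. Another proof in the Sasakian case, through the hypoelliptic
Laplacian of the Rumin complex, was given by Kitaoka \cite{Ki}.

Our argument needs neither the Sasakian commutator formulas nor
transversal Hodge theory. From \cite{OV} we borrow the idea of
viewing the invariant forms as the cone of the Lefschetz operator.
The equations \eqref{four} for harmonic elements of such a cone also
appear in the work of Clausen, Tang and Tseng on symplectic Morse
theory \cite[Section 2]{CTT}. Our contribution is the direct solution
of these equations in Lemma \ref{main}, which we have not found in the
literature. It reverses the usual order of the argument:
transversal Hodge theory on these manifolds becomes a corollary.
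The Sasakian superalgebra of \cite[Section 9]{OV} is independent of the
decomposition theorems, and we do not discuss it.

\subsection{Structure of this paper}

\begin{itemize}
\item Section \ref{sec_cone} is algebraic. It contains the computation
on which everything else rests.
\item In Section \ref{sec_fol} we check that this computation applies
to the basic forms of a transversally K\"ahler foliation generated by
Killing fields.
\item Sections \ref{sec_sas} and \ref{sec_vai} contain the theorems on
Sasakian and on Vaisman manifolds. In each of them we describe the
harmonic forms first, and then the cohomology.
\end{itemize}

\section{Harmonic elements in the cone of a morphism}\label{sec_cone}

\begin{definition}
A {\bf Euclidean complex} is a complex $(B=\bigoplus_{k\geq 0}B^k,d)$ of
real vector spaces with a positive definite scalar product, such that
the $B^k$ are mutually orthogonal and $d$ has an adjoint $\delta$.
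Completeness is not required. Its {\bf Laplacian} is
$\square:=d\delta+\delta d$, and the elements of
$\Harm(B):=\ker\square$ are called {\bf harmonic}.
\end{definition}

The Laplacian is self-adjoint and commutes with $d$ and $\delta$. Since
$(\square x,x)=\|dx\|^2+\|\delta x\|^2$, an element is harmonic if and
only if $dx=\delta x=0$. In particular, an exact harmonic element is
zero. The adjoint is unique, so an isometric isomorphism of complexes
preserves harmonic elements.

\begin{definition}
Let $B$ be a Euclidean complex, and $L:B^*\to B^{*+2}$ an operator which
commutes with $d$ and has an adjoint $\Lambda$. The {\bf cone} of $L$ is
the orthogonal sum $C(L):=B\oplus\eta B$ of two copies of $B$, where
$\eta$ is a symbol of degree 1, with the differential
\[
D(a+\eta b):=da+Lb-\eta\,db .
\]
It is a Euclidean complex, with
$D^*(a+\eta b)=\delta a+\eta(\Lambda a-\delta b)$.
\end{definition}

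\begin{lemma}\label{main}
Assume that $L$ commutes with $\square$. Then $a+\eta b\in C(L)$ is
harmonic if and only if $a$ and $b$ are harmonic, $\Lambda a=0$
and $Lb=0$.
\end{lemma}

\begin{proof}
The element $a+\eta b$ is harmonic if and only if
\begin{equation}\label{four}
da=-Lb,\qquad db=0,\qquad \delta a=0,\qquad \delta b=\Lambda a .
\end{equation}
The stated conditions clearly imply \eqref{four}. Conversely,
\eqref{four} gives $\square a=\delta da$ and $\square b=d\delta b$.
Being self-adjoint, $\square$ commutes with $\Lambda$ as well as
with $L$. Therefore
\begin{align*}
\|\square a\|^2
 &=(\square\, da,\,da)
   &&\text{because } \square a=\delta da,\\
 &=-(L\square b,\,da)
   &&\text{because } \square\,da=-\square Lb=-L\square b,\\
 &=-(L\delta b,\,\square a)
   &&\text{because } L\square b=dL\delta b,\\
 &=-(\delta b,\,\square\,\delta b)
   &&\text{because } \Lambda\square a=\square\Lambda a=\square\,\delta b,\\
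 &=-\|\square b\|^2
   &&\text{because } \square b=d\delta b .
\end{align*}
Hence $a$ and $b$ are harmonic. Then $Lb=-da=0$ and
$\Lambda a=\delta b=0$.
\end{proof}

The rest of this section is needed only for the results on cohomology.

\begin{definition}
A Euclidean complex $B$ has the {\bf Hodge property} if all the spaces
$\Harm^k(B)$ are finite-dimensional and each cohomology class contains a
harmonic element. In this case $H^k(B)\cong\Harm^k(B)$.
\end{definition}

\begin{corollary}\label{descent}
Assume that $L$ commutes with $\square$ and that $C(L)$ has the Hodge
property. Then $B$ has the Hodge property.
\end{corollary}

\begin{proof}
We use induction on the degree $k$, starting from negative degrees,
where $B$ is zero. By Lemma \ref{main}, the kernel of
$\Lambda:\Harm^k(B)\to\Harm^{k-2}(B)$ lies in $\Harm^k(C(L))$. Hence
$\Harm^k(B)$ is finite-dimensional.

Let $a\in B^k$ be closed. Then $Da=0$, so
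$a=h_0+\eta h_1+D(u+\eta v)$ with $h_0+\eta h_1$ harmonic. This means that
\[
a=h_0+du+Lv,\qquad h_1=dv .
\]
By Lemma \ref{main}, $h_0$ and $h_1$ are harmonic. Since $h_1$ is also
exact, it vanishes, and $v\in B^{k-2}$ is closed. By induction,
$v=v_0+dw$ with $v_0$ harmonic. Then $a$ is cohomologous to the harmonic
element $h_0+Lv_0$.
\end{proof}

\section{Killing fields and transversally K\"ahler foliations}
\label{sec_fol}

All manifolds are connected, oriented and without boundary. On a compact
Riemannian manifold, forms are given the $L^2$ scalar product.

\subsection{Two classical facts}

The first fact is local, and is found in textbooks
\cite[Propositions 3.1.12 and 1.2.26]{H}. We include a proof for
completeness. The use of derivations in it follows \cite{Ve}.

\begin{claim}\label{kahler}
Let $(X,\omega)$ be a K\"ahler manifold of complex dimension $m$, not
necessarily compact. Let $\delta$ be its codifferential, $L$ the
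multiplication by $\omega$, and $\Lambda$ the pointwise adjoint of $L$.
Then
\begin{itemize}
\item[(i)] $L$ commutes with $\square=d\delta+\delta d$;
\item[(ii)] $\Lambda L-L\Lambda=m-k$ on $k$-forms.
\end{itemize}
\end{claim}

\begin{proof}
(i) In an orthonormal frame, $\delta=-\sum_j i_{e_j}\nabla_{e_j}$. Since
$\omega$ is parallel,
$P:=[\delta,L]=-\sum_j (i_{e_j}\omega)\wedge\nabla_{e_j}$, and this is an
odd derivation. Then $[\square,L]=dP+Pd$ is a derivation commuting
with $d$, so it suffices to check that it kills every function $f$.
Using the symmetry of the Hessian $f_{jl}$, we find
\[
(dP+Pd)f=-\sum_{j,l}f_{jl}\,
\bigl(e^l\wedge i_{e_j}\omega+i_{e_j}\omega\wedge e^l\bigr)=0 .
\]
(ii) This is immediate for $m=1$. In general, the exterior algebra at a
point is a tensor product of $m$ such factors, and $L$, $\Lambda$ are the
sums of the corresponding operators on the factors.
\end{proof}

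The second fact is the invariance of harmonic forms under Killing fields.

\begin{claim}\label{killing}
Let $M$ be a compact Riemannian manifold, $v_1,\dots,v_r$ Killing fields,
and $A$ the complex of forms annihilated by all $\Lie_{v_j}$. Then
\begin{itemize}
\item[(i)] $A$ is a Euclidean complex, and $\Harm(A)$ is the space of all
harmonic forms on $M$;
\item[(ii)] $A$ has the Hodge property.
\end{itemize}
\end{claim}

\begin{proof}
(i) Each $\Lie_{v_j}$ commutes with $d$ and $d^*$. Hence $d^*$ preserves
$A$ and is adjoint to $d$ there. If $h$ is a harmonic form, then
$\Lie_{v_j}h=d\,i_{v_j}h$ is harmonic and exact, hence zero.

(ii) By the Hodge theorem on $M$, the space of harmonic forms is
finite-dimensional, and a closed form $\alpha\in A$ is equal to
$h+d\beta$, with $h$ harmonic and $\beta$ in the image of $d^*$. The form
$\Lie_{v_j}\beta$ is closed, because $d\beta=\alpha-h\in A$, and it lies
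in the image of $d^*$. Hence it vanishes, and $\beta\in A$.
\end{proof}

Part (ii) is our only use of elliptic theory. It plays no role in
Theorems \ref{sas_harm} and \ref{vai_harm}.

\subsection{Basic forms and their cone}\label{setting}

Let $(M,g)$ be a compact Riemannian manifold of dimension $2m+r$, and
$v_1,\dots,v_r$ commuting Killing fields which are orthonormal at each
point. Denote by $\eta_1,\dots,\eta_r$ the dual 1-forms, and by $F$ the
foliation generated by the $v_j$.

\begin{definition}
A form is {\bf invariant} if it is annihilated by all $\Lie_{v_j}$,
{\bf horizontal} if it is annihilated by all $i_{v_j}$, and {\bf basic}
if it is both. We write $A$ for the complex of invariant forms and $B$
for the complex of basic forms.
\end{definition}

Any form is written uniquely as $\sum_J\eta_J\wedge a_J$, where
$J\subset\{1,\dots,r\}$, $\eta_J=\bigwedge_{j\in J}\eta_j$, and the $a_J$
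are horizontal. Its pointwise square norm is $\sum_J|a_J|^2$. The
$\eta_j$ are invariant, so the form is invariant if and only if all $a_J$
are basic. Thus
\begin{equation}\label{split}
A=\bigoplus_J\ \eta_J\wedge B
\end{equation}
is an orthogonal sum of isometric copies of $B$.

Locally, basic forms are pullbacks from the leaf space of $F$, and
$g|_{F^\perp}$ is the pullback of a metric on this leaf space. We assume
the following.
\begin{itemize}
\item[(a)] $F$ is {\bf transversally K\"ahler}: the bundle $F^\perp$ has
an invariant complex structure which makes the local leaf spaces, with
these metrics, into K\"ahler manifolds.
\item[(b)] The form $\omega_0:=d\eta_1$ is a non-zero constant multiple of
the transversal K\"ahler form, and $d\eta_j=0$ for $j>1$.
\end{itemize}
The Hodge star $*_\bas$, the codifferential $\delta=-*_\bas d\,*_\bas$
and the Laplacian $\square=d\delta+\delta d$ of the local leaf spaces
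act on $B$. A basic form is {\bf basic harmonic} if it lies in
$\ker\square$. Let $L:B^*\to B^{*+2}$ be the multiplication by
$\omega_0$, and $\Lambda$ its pointwise adjoint on the leaf spaces.

\begin{claim}\label{adjoint}
The operator $\delta$ is adjoint to $d$ on $B$ with respect to the
$L^2$ product of $M$. Thus $B$ is a Euclidean complex with
Laplacian $\square$.
\end{claim}

\begin{proof}
Put $\chi=\eta_1\wedge\dots\wedge\eta_r$ and $\vol_\bas=*_\bas1$, so that
$\vol_\bas\wedge\chi$ is, up to sign, the volume form of $M$. For
$a\in B^{k-1}$ and $b\in B^k$, the basic $(2m-1)$-form
$\gamma=a\wedge *_\bas b$ satisfies
\[
d\gamma=\bigl(g(da,b)-g(a,\delta b)\bigr)\vol_\bas .
\]
The form $\gamma\wedge\omega_0$ is basic of degree $2m+1$, hence zero.
By (b), $\gamma\wedge d\chi=0$. Therefore
$d\gamma\wedge\chi=d(\gamma\wedge\chi)$, and its integral vanishes.
\end{proof}

\begin{proposition}\label{cone}
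The operator $L$ commutes with $\square$, and the complex
$C:=B\oplus\eta_1\wedge B$ is isometrically isomorphic to the cone
$C(L)$. The space $\Harm^i(C)$ consists of
\begin{description}
\item[for $i\leq m$:] the basic harmonic $i$-forms $a$ with $\Lambda a=0$;
\item[for $i>m$:] the forms $\eta_1\wedge b$, where $b$ is a basic
harmonic $(i-1)$-form with $Lb=0$.
\end{description}
\end{proposition}

\begin{proof}
The first assertion is Claim \ref{kahler} (i) on the local leaf spaces.
The second follows from \eqref{split} and the formula
$d(a+\eta_1\wedge b)=da+Lb-\eta_1\wedge db$. By Lemma \ref{main},
$\Harm^i(C)$ consists of the forms $a+\eta_1\wedge b$, with $a\in B^i$
and $b\in B^{i-1}$ basic harmonic, $\Lambda a=0$ and $Lb=0$.

Let $c$ be the constant in (b). By Claim \ref{kahler} (ii),
\[
\|Lx\|^2-\|\Lambda x\|^2=c^2(m-k)\|x\|^2\qquad\text{for } x\in B^k .
\]
So $L$ is injective on $B^k$ for $k<m$, and $\Lambda$ is injective on
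$B^k$ for $k>m$. This gives $b=0$ when $i\leq m$, and $a=0$ when $i>m$.
\end{proof}

\section{Hodge theory on Sasakian manifolds}\label{sec_sas}

\begin{definition}
A Riemannian manifold $(Q,g)$ of dimension $2n+1$ is {\bf Sasakian} if
its cone $(Q\times\mathbb{R}^{>0},\,t^2g+dt^2)$ is equipped with a
compatible K\"ahler structure $I$ for which the dilations are
holomorphic. The {\bf Reeb field} $\xi$ is the restriction of
$I(t\,\partial_t)$ to $Q=\{t=1\}$, and the dual 1-form $\eta$ is the
{\bf contact form}.
\end{definition}

We use the standard structure facts \cite[Chapters 6 and 7]{BG}: $\xi$ is
a unit Killing field, its foliation is transversally K\"ahler for the
metric $g|_{\xi^\perp}$, and $d\eta$ is a non-zero constant multiple of
the transversal K\"ahler form. So for compact $Q$ we are in the setting
of Subsection \ref{setting}, with $r=1$, $m=n$ and $\omega_0=d\eta$.

\subsection{Harmonic forms}

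\begin{theorem}\label{sas_harm}
Let $Q$ be a compact Sasakian manifold of dimension $2n+1$. An $i$-form
$\alpha$ on $Q$ is harmonic if and only if
\begin{description}
\item[for $i\leq n$:] $\alpha$ is basic harmonic and $\Lambda\alpha=0$;
\item[for $i>n$:] $\alpha=\eta\wedge\beta$, where $\beta$ is basic
harmonic and $L\beta=0$.
\end{description}
\end{theorem}

\begin{proof}
By Claim \ref{killing} (i), the harmonic forms on $Q$ are the harmonic
elements of $A$. By \eqref{split}, $A=C$, and Proposition \ref{cone}
applies.
\end{proof}

\subsection{Cohomology}

\begin{theorem}\label{sas_coh}
Let $Q$ be a compact Sasakian manifold of dimension $2n+1$. Its basic
cohomology $H^*_\bas(Q):=H^*(B)$ is finite-dimensional, and each class has
a unique basic harmonic representative. It carries the Lefschetz
$\mathfrak{sl}(2)$-action and the Hodge decomposition. Moreover,
\[
H^i(Q)\cong
\begin{cases}
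H^i_\bas(Q)\big/L\,H^{i-2}_\bas(Q) & \text{for } i\leq n,\\[1mm]
\ker\bigl(L:H^{i-1}_\bas(Q)\to H^{i+1}_\bas(Q)\bigr) & \text{for } i>n.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Claim \ref{killing} (ii), $A=C(L)$ has the Hodge property. By
Corollary \ref{descent}, so does $B$, giving $H^*_\bas(Q)\cong\Harm(B)$.
The operators $L$ and $\Lambda$ preserve $\Harm(B)$, and generate an
$\mathfrak{sl}(2)$-action by Claim \ref{kahler} (ii). The Hodge
decomposition comes from the fact that a K\"ahler Laplacian preserves
the bidegree \cite[Proposition 3.1.12]{H}.

In the finite-dimensional space $\Harm^i(B)$, the kernel of $\Lambda$ is
the orthogonal complement of $L\Harm^{i-2}(B)$. The formula for $H^i(Q)$
now follows from Theorem \ref{sas_harm} and the Hodge theorem on $Q$.
\end{proof}

\section{Hodge theory on Vaisman manifolds}\label{sec_vai}

\begin{definition}
A Hermitian manifold $(M,I,g)$ of complex dimension $n\geq2$, with
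fundamental form $\omega$, is {\bf Vaisman} if
$d\omega=\theta\wedge\omega$ for a non-zero parallel 1-form $\theta$,
the {\bf Lee form}.
\end{definition}

Multiplying $g$ by a constant changes neither $\theta$ nor the harmonic
forms, so we assume that $|\theta|=1$. Let $\theta^\sharp$ be the dual
vector field, and $I\theta$ the 1-form dual to $I\theta^\sharp$. We use
the standard structure facts \cite{Va,DO}: $I\theta^\sharp$ and
$\theta^\sharp$ are commuting Killing fields, the {\bf canonical
foliation} $\Sigma$ which they generate is transversally K\"ahler for the
metric $g|_{\Sigma^\perp}$, and $d(I\theta)$ is, up to sign, the
transversal K\"ahler form. Since $d\theta=0$, for compact $M$ we are in
the setting of Subsection \ref{setting}, with
\[
r=2,\qquad m=n-1,\qquad \eta_1=I\theta,\qquad \eta_2=\theta .
\]

\subsection{Harmonic forms}

\begin{theorem}\label{vai_harm}
Let $M$ be a compact Vaisman manifold of complex dimension $n$. Let
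$\cH^i$ be the space of $i$-forms $\alpha$ such that
\begin{description}
\item[for $i\leq n-1$:] $\alpha$ is basic harmonic for $\Sigma$ and
$\Lambda\alpha=0$;
\item[for $i>n-1$:] $\alpha=I\theta\wedge\beta$, where $\beta$ is basic
harmonic for $\Sigma$ and $L\beta=0$.
\end{description}
Then the space of harmonic $i$-forms on $M$ is equal to
$\cH^i\oplus\theta\wedge\cH^{i-1}$.
\end{theorem}

\begin{proof}
By Proposition \ref{cone}, $\cH^i=\Harm^i(C)$. By \eqref{split},
$A=C\oplus\theta\wedge C$. Since $d\theta=0$, this is the cone of the
zero morphism of $C$, and Lemma \ref{main} gives
$\Harm(A)=\Harm(C)\oplus\theta\wedge\Harm(C)$. By Claim \ref{killing} (i),
$\Harm(A)$ is the space of harmonic forms on $M$.
\end{proof}

\begin{remark}
In \cite[Theorem 8.2]{OV} the two cases are printed as $i\leq n$ and
$i>n$. This is a misprint, affecting only $\cH^n$: the dividing degree
is the transversal dimension $n-1$. Read literally, it would give
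$\cH^n=0$, and hence $b_2=b_1-1$ for a Vaisman surface, whereas a primary
Kodaira surface has $b_1=3$ and $b_2=4$.
\end{remark}

\subsection{Cohomology}

Denote by $H^*_\kah(M)$ the basic cohomology of $\Sigma$, and by
$H^*_\sas(M)$ the basic cohomology of the foliation generated by
$\theta^\sharp$ alone.

\begin{theorem}\label{vai_coh}
Let $M$ be a compact Vaisman manifold of complex dimension $n$. Then
$H^*_\kah(M)$ is finite-dimensional, is represented by basic harmonic
forms, and carries the Lefschetz $\mathfrak{sl}(2)$-action and the Hodge
decomposition. Moreover,
$H^i(M)\cong H^i_\sas(M)\oplus\theta\wedge H^{i-1}_\sas(M)$, and
\[
H^i_\sas(M)\cong
\begin{cases}
H^i_\kah(M)\big/L\,H^{i-2}_\kah(M) & \text{for } i\leq n-1,\\[1mm]
\ker\bigl(L:H^{i-1}_\kah(M)\to H^{i+1}_\kah(M)\bigr) & \text{for } i>n-1.
\end{cases}
\]
\end{theorem}

\begin{proof}
{\bf Step 1:} By Claim \ref{killing} (ii), $A$ has the Hodge property.
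By Corollary \ref{descent} it passes from $A$ to $C$, and then from $C$
to $B$. As in the proof of Theorem \ref{sas_coh}, this gives the
assertions about $H^*_\kah(M)$, and identifies $\cH^i$ with the right-hand
side of the displayed formula.

{\bf Step 2:} Let $S$ be the complex of forms which are basic for
$\theta^\sharp$, and $A'$ the complex of $\theta^\sharp$-invariant forms.
As in \eqref{split}, $A'=S\oplus\theta\wedge S$. The two summands are
orthogonal and preserved by $d$, hence also by $d^*$. So $S$ is a
Euclidean complex, and $A'$ is the cone of its zero morphism. By
Claim \ref{killing} (ii) and Corollary \ref{descent}, $S$ has the Hodge
property. Its harmonic elements are the harmonic forms on $M$ which lie in
$S$, and by Theorem \ref{vai_harm} these make up $\cH^*$. Therefore
$H^i_\sas(M)\cong\cH^i$, while
$H^i(M)\cong\cH^i\oplus\theta\wedge\cH^{i-1}$ by
Theorem \ref{vai_harm}.
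\end{proof}

\begin{remark}
Theorems \ref{sas_coh} and \ref{vai_coh} contain
\cite[Theorems 6.5 and 8.1]{OV}, with the indices corrected. Those
statements print the kernel of $L$ in degree $i$ rather than $i-1$, and
start using it one degree earlier; this already fails for $H^2(S^3)$.
Our indices are the ones given by the long exact sequences in the
proofs in \cite{OV}.
\end{remark}

\end{document}
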